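# Integral Λ-adic Hodge theory of Shimura curves, for every $p$ and every tame character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cais constructed Λ-adic de Rham and crystalline cohomology for the ordinary part of the tower $X_1(Np^r)$. He proved integral comparison theorems for odd $p$ and non-trivial tame character. We prove finiteness, control and comparison theorems for Shimura curves over any totally real field, at any prime where the quaternion algebra splits. We allow $p=2$, arbitrary ramification, all tame characters, and multivariable or non-commutative Iwasawa algebras. For modular curves this settles the case Cais left open. We also show that in this case his coefficient ring is too small, while its $p$-adic completion suffices.

## 1. Introduction

### 1.1 Previous results

For modular curves, the following is known.

- Hida [H1] proved that ordinary étale cohomology is finite free over $\Lambda$ and satisfies control. Mazur and Wiles [MW] related its ordinary filtration to the Igusa tower, up to isogeny. Hida [H2] studied the associated Λ-adic Barsotti–Tate group for $p\ge5$.
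- Ohta [O1, O2] proved a Λ-adic Hodge–Tate comparison for $p\ge 5$, eventually for all tame characters. Wake [Wak] gave another proof. This comparison sees only the graded pieces of the filtration.
- Cais ([C0], published as [C1, C2]) constructed Λ-adic de Rham cohomology. For $p>2$, $Np>4$ and **non-trivial tame character**, he also constructed a Λ-adic Dieudonné module and a $(\varphi,\Gamma)$-module over $\mathfrak S_\infty=\bigcup_m\mathbf Z_p[[u_m]]$. The latter recovers all the other cohomologies, including the full local Galois representation. The trivial character is left open in [C0, §1.3].

For quaternionic curves over $\mathbf Q$ there are Hodge–Tate sequences in Ohta's style [LMW], and Eichler–Shimura maps in families with $p$ inverted [CHJ]. To my knowledge, [C2] remains the strongest integral crystalline comparison theorem for Hida families.

### 1.2 Setting

Let $F$ be totally real and let $D/F$ be a quaternion algebra split at exactly one real place. Let $\mathfrak p\mid p$ be any prime at which $D$ splits. Put $L=F_{\mathfrak p}$, with integers $O$, uniformizer $\varpi$, valuation $v$ and residue field $\mathbf F_q$. Put $k=\overline{\mathbf F}_q$ and $C=\widehat{\overline L}$.

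For $K\subset(D\otimes\mathbf A_f)^\times$ compact open, let $X_K/L$ be the Shimura curve, compactified if $D=M_2(\mathbf Q)$. It need not be geometrically connected. The adelic group acts on the tower on the left.

A level is **standard** if $K=K(r,S)K^{\mathfrak p}$, where $r\ge1$, $S$ is a group with $(1+\mathfrak p^r)^2\subset S\subset(O^\times)^2$, and
$$K(r,S)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(O): c\in\mathfrak p^r,\ (a,d)\in S\right\}.$$
Put $t=\mathrm{diag}(1,\varpi)$, $K'=K\cap t^{-1}Kt=\{b\in\mathfrak p\}$ and $K''=tK't^{-1}=K(r+1,S)K^{\mathfrak p}$. There are two maps of degree $q$ from $Y=X_{K'}$ to $X_K$: the projection $\beta$, and the composite $\alpha:X_{K'}\xrightarrow{t}X_{K''}\to X_K$. Set
$$U=\alpha_*\beta^*,\qquad U^t=\beta_*\alpha^*,\qquad e=\lim U^{n!},\qquad e^t=\lim (U^t)^{n!}.$$
For modular curves, $e$ is Cais's $e^*$. The special fibre of $X_K$ contains two smooth affine Igusa curves $I_K^\pm$ over $k$, defined in §2.

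A **tower** is a decreasing sequence of standard levels $K_n=K(r_n,S_n)K_n^{\mathfrak p}$, $n\ge0$, such that:

- $\mathcal G_n=S_n\times K_n^{\mathfrak p}$ is normal in $\mathcal G_0$;
- $\mathcal G_n/\mathcal G_{n+1}$ is a $p$-group for $n\ge1$;
- $K_0^{\mathfrak p}$ satisfies condition (F4) of §2. This is automatic for modular curves, and otherwise holds for all sufficiently small $K_0^{\mathfrak p}$.

Let $\Delta_n$ be the image of $\mathcal G_0$ in $\mathrm{Aut}(X_{K_n})$. Put $\Delta=\varprojlim\Delta_n$ and $\Lambda_R=\varprojlim R[\Delta_n]$. For a $\Lambda_R$-module $P$ and a ring map $R\to R'$, write $P_{R'}=\Lambda_{R'}\otimes_{\Lambda_R}P$.

One example is $X_1(Np^n)$, for any $p$ and any $N$ prime to $p$. Another is the nearly ordinary tower $S_n=(1+\mathfrak p^n)^2$, where $\dim\Delta\ge[L:\mathbf Q_p]$. Adding principal level at other primes above $p$ gives non-commutative $\Delta$.

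### 1.3 Results

**Theorem A.** For every standard level $K$ there is a canonical $G_L$-equivariant exact sequence
$$0\to H^1_c(I_K^+,\mathbf Z_p)\to eH^1_{\text{ét}}(X_{K,\overline L},\mathbf Z_p)\to H^1_c(I_K^-,\mathbf Z_p)^\vee(-1)\to0 .$$
The first term is the largest submodule on which inertia acts through a finite quotient.

Write this sequence as $0\to A_K\to H_K\to B_K\to0$. We use the following coefficient rings.

- $L_\infty=\bigcup L_n$ is the Lubin–Tate extension for $\varpi$, and $R_\infty$ is its ring of integers. Put $\Gamma=\mathrm{Gal}(L_\infty/L)$, $G_\infty=G_{L_\infty}$ and $W=W(\mathbf F_q)$.
- $\mathbf E\subset C^\flat$ is the perfect closure of the field of norms of $L_\infty/L$, and $\mathfrak S=W(O_{\mathbf E})\subset A_{\inf}=W(O_{C^\flat})$. For $L=\mathbf Q_p$ and $\varpi=p$, the ring $\mathfrak S$ is the $p$-adic completion of $\mathfrak S_\infty$.
- $\mu=[\varepsilon]-1$, for a basis $\varepsilon$ of $\mathbf Z_p(1)$, and $\theta:A_{\inf}\to O_C$ is Fontaine's map.

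The Dieudonné module attached to the Igusa curves is $\mathbf D_K=\mathbf D_K^{\text{ét}}\oplus\mathbf D_K^{\rm m}$, where
$$\mathbf D^{\text{ét}}_K=(A_K\otimes W(k))^{G_\infty},\qquad \mathbf D_K^{\rm m}=(B_K(1)\otimes W(k))^{G_\infty}.$$
Its Frobenius is $\sigma\oplus p\sigma$, with $\sigma$ the Frobenius of $W(k)$.

Let $\mathcal L_K\subset H^1_{\rm dR}(X_K/\overline L)$ be the log de Rham lattice of a semistable model. It is independent of the model [ČK]. Put $H_{{\rm dR},K}=e\mathcal L_K\cap H^1_{\rm dR}(X_K/L_\infty)$, with its Hodge filtration.

For a tower, the subscript $\infty$ on these objects denotes the inverse limit along trace maps.

**Theorem B.** At every standard level, the ordinary part of $A_{\inf}$-cohomology descends canonically to a finite free $\mathfrak S$-module $\mathfrak M_K$ with commuting semilinear actions of $\varphi$ and $\Gamma$. It lies in an exact sequence
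$$0\to\mathfrak M^{\text{ét}}_K\to\mathfrak M_K\to\mathfrak M_K^{\rm m}\to0 .$$
For a generator $\omega\in\mathfrak S$ of $\ker\theta$, there is an operator $V$ with $V\varphi=\omega$ and $\varphi V=\varphi(\omega)$. The map $\varphi$ is bijective on $\mathfrak M_K^{\text{ét}}$, and $V$ is bijective on $\mathfrak M_K^{\rm m}$.

For every tower the following hold.

1. **Finiteness and control.** Let $P$ be one of the following modules, with coefficient ring $R$:
   - $A,H,B$ over $\mathbf Z_p$;
   - $\mathbf D^{\text{ét}},\mathbf D^{\rm m}$ over $W$;
   - $\mathrm{Fil}^1H_{\rm dR},H_{\rm dR},\mathrm{gr}^0H_{\rm dR}$ over $R_\infty$;
   - $\mathfrak M^{\text{ét}},\mathfrak M,\mathfrak M^{\rm m}$ over $\mathfrak S$.

   Then $P_\infty$ is finite projective over $\Lambda_R$, and $R[\Delta_n]\otimes_{\Lambda_R}P_\infty\cong P_{K_n}$. The short exact sequences remain exact in the limit. If $\Delta$ is pro-$p$, all these modules are free.

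2. **Graded pieces.** $(\mathbf D_\infty^{\text{ét}})_{W(k)}\cong(A_\infty)_{W(k)}$ and $(\mathbf D_\infty^{\rm m})_{W(k)}\cong B_\infty(1)_{W(k)}$.

3. **De Rham comparison.** $H_{{\rm dR},\infty}\cong(\mathbf D_\infty)_{R_\infty}$, with $\mathrm{Fil}^1$ corresponding to $\mathbf D^{\rm m}_\infty$. So the Hodge filtration splits canonically and descends to $\Lambda_W$.

4. **Specializations.** $(\mathfrak M_\infty)_W\cong\mathbf D_\infty$ and, via $\theta$, $(\mathfrak M_\infty)_{\widehat R_\infty}\cong(H_{{\rm dR},\infty})_{\widehat R_\infty}$.

5. **Étale comparison.** Inside $(H_\infty)_{A_{\inf}}$,
$$(\mathfrak M_\infty)_{A_{\inf}}=(A_\infty)_{A_{\inf}}+\mu\,(H_\infty)_{A_{\inf}}.$$
Hence $(\mathfrak M_\infty)_{W(C^\flat)}\cong(H_\infty)_{W(C^\flat)}$ and $H_\infty=\big((\mathfrak M_\infty)_{W(C^\flat)}\big)^{\varphi=1}$.

The isomorphisms are canonical. They respect the Galois and Hecke actions, and Frobenius where it is defined.

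**Theorem C.** Consider the tower $X_1(Np^r)$ with $p$ odd, $N\ge5$ and $\Delta=1+p\mathbf Z_p$. There is no finite projective $\Lambda_{\mathfrak S_\infty}$-module $\mathfrak N$, with commuting semilinear $\varphi$ and $\Gamma$, such that $\mathfrak N_{W(C^\flat)}\cong(H_\infty)_{W(C^\flat)}$ compatibly with $\varphi$ and $G_{\mathbf Q_p}$.

**What is new.** For modular curves, parts (3)–(5) of Theorem B are new for the trivial tame character and for $p=2$. Theorem C shows that they require enlarging Cais's ring. Section 6 checks that our objects agree with his where his are defined, after extending scalars in the case of $\mathfrak M$. Theorems A and B also extend the theory to all Shimura curves. They need no localization at a maximal ideal and no hypothesis on residual representations.

**Credit for methods.** Proposition 5 adapts the computation in [C0, §3.3], which builds on work of Mazur–Wiles and Ulmer. Lemma 3 is a form of Nakajima's theorem [N]. Lemma 8 is a variant of the tower formalism of [C0, §5.1]. Lemma 10 uses the Tate–Sen method. The idea of handling multiplicative reduction over an infinitely ramified base goes back, as far as I know, to [H2].

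## 2. The special fibre

### 2.1 Quoted facts

We use the following facts from Katz–Mazur [KM, Chapters 10, 12, 13] and Carayol [Ca, §§6–10]. For quaternionic curves over $\mathbf Q$, the constructions of [KM] apply to the height-two $p$-divisible group of a false elliptic curve; see [Bu].

Let $\mathsf N$ and $\overline{\mathsf N}$ be the upper and lower unipotent subgroups of $GL_2$. Let $\mathsf T$ be the diagonal torus and $\mathsf P=\mathsf T\mathsf N$.

**(F1)** At level $GL_2(O)K^{\mathfrak p}$, with $K^{\mathfrak p}$ small, there is a smooth proper model. Each component of its geometric special fibre has a finite non-empty set of supersingular points. Normalization and finite quotients give normal proper models $\mathcal X_K$ over $O_{\overline L}$, with special fibres $\overline{\mathcal X}_K$. The adelic and Galois actions extend to these models and preserve supersingular points.

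**(F2)** Let $K$ have principal level $\mathfrak p^n$, with $K^{\mathfrak p}$ small relative to $n$. Then $\mathcal X_K$ is smooth outside the supersingular points. Each connected component of $\overline{\mathcal X}_K$ is a union of irreducible curves labelled by $\mathbf P^1(O/\mathfrak p^n)$. These curves pass through all supersingular points of that component and meet nowhere else. The inertia group of $L_n$ acts trivially on $\overline{\mathcal X}_K$.

**(F3)** In the limit over all levels, each non-supersingular $k$-point thus has a label in $\mathbf P^1(L)$. The label is Galois-invariant. It is equivariant for the adelic group, acting through $GL_2(L)$ by Möbius transformations. On the set $Z$ of points with label $\infty$, the group $\mathsf N(O)$ acts trivially and $\mathsf T(O)$ acts freely.

Let $\mathcal E$ be the closure of $F^\times\cap GL_2(O)K^{\mathfrak p}$. It is compact and acts trivially on the tower. Our condition on the tame level is the following.

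**(F4)** The stabilizer in $K^{\mathfrak p}$ of each non-supersingular $k$-point of $\varprojlim_{K_1^{\mathfrak p}}\overline{\mathcal X}_{GL_2(O)K_1^{\mathfrak p}}$, modulo the image of $\mathcal E$, has pro-order prime to $p$.

For $D$ a division algebra and $K^{\mathfrak p}$ small, these quotients are trivial, because the transition maps are étale. For modular curves (F4) always holds. Indeed, an ordinary elliptic curve has 2, 4 or 6 automorphisms, and only $\pm1$ if $p\le3$. The stabilizer of a cusp lies in $\pm1$ times a unipotent group of pro-order prime to $p$.

A finite quotient of a smooth relative curve over a discrete valuation ring is smooth [KM, Notes on Chapters 8 and 10]. So at every level, the complement $\mathcal X_K^\circ$ of the supersingular points is smooth.

### 2.2 The correspondence $U$

Let $K$ be standard. The **depth** of a label $z$ is
$$\delta(z)=\min(r,\max(0,-v(z))).$$
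It is $K$-invariant, and it defines a locally constant function on $\overline{\mathcal X}^\circ_K$.

Let $I_K^+\subset\overline{\mathcal X}^\circ_K$ be the locus with label in $K\cdot\infty=\{\delta=r\}$. Let $I_K^-$ be the locus with label in $K\cdot0=O$. Both are open and closed in $\overline{\mathcal X}_K^\circ$. Both are affine by (F2). Write $\mathcal Y=\mathcal X_{K'}$.

**Lemma 1.** Put $J=\beta^{-1}(I_K^+)$.

(a) The map $\beta:J\to I_K^+$ is a purely inseparable homeomorphism of degree $q$.

(b) The map $\alpha$ restricts to an isomorphism $J\cong I_K^+$.

(c) On each component of $\overline{\mathcal Y}^\circ$, either $\alpha$ is inseparable or $\delta\circ\alpha=\min(r,\delta\circ\beta+1)$.

*Proof.* The $k$-points of $I_K^+$ form the set $(K\cap\mathsf P)\backslash Z$, where $K\cap\mathsf P$ includes the factor $K^{\mathfrak p}$.

(a) We have $K=K'\mathsf N(O)$, and $\mathsf N(O)$ acts trivially on $Z$. So $J\to I_K^+$ is bijective on $k$-points. It is also finite flat of degree $q$, which proves (a).

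(b) The map $t$ identifies $J$ with $I^+_{K''}$. Since $K''\cap\mathsf P=K\cap\mathsf P$, the finite map $I^+_{K''}\to I^+_K$ is bijective.

Take a Galois cover of $X_K$ of principal level $\mathfrak p^n$, with $n>r$. The decomposition group of a component labelled $\infty$ lies in the image of $K''$. So the images of this component at levels $K''$ and $K$ have the same function field. Thus our map is birational. It is an isomorphism because its target is smooth.

(c) Consider a point of $\overline{\mathcal Y}^\circ$ with label $z$. Its images under $\beta$ and $\alpha$ have labels $z$ and $z/\varpi$. If $v(z)\le0$, the formula for the depth follows.

The locus $v(z)\ge1$ is $t^{-1}(I^-_{K''})$. We have $K=K''\overline{\mathsf N}(\mathfrak p^r)$, and $\overline{\mathsf N}(O)$ fixes every point labelled $0$. As in (a), the map $I^-_{K''}\to I_K^-$ is purely inseparable of degree $q$. ∎

Thus $\Phi=\beta\circ(\alpha|_J)^{-1}$ is a purely inseparable endomorphism of $I_K^+$ of degree $q$.

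**Symmetry.** The element $w=\begin{pmatrix}0&1\\\varpi^r&0\end{pmatrix}$ conjugates $K$ to the standard level with the two coordinates of $S$ exchanged. It exchanges the labels $0$ and $\infty$, and $wtw^{-1}=\varpi t^{-1}$. The central element $\varpi$ acts on each curve with finite order and commutes with $U$. So the isomorphism $X_K\cong X_{wKw^{-1}}$ exchanges $I^+$ with $I^-$, and $e$ with $e^t$.

## 3. Proof of Theorem A

### 3.1 Two general lemmas

**Lemma 2.** Let $R$ be a local ring, $\kappa$ an extension of its residue field, and $G$ a finite group. Let $P$ be an $R[G]$-module that is finite free over $R$. If $P\otimes\kappa$ is projective over $\kappa[G]$, then $P$ is projective over $R[G]$.

*Proof.* By Higman's criterion, $P$ is projective if and only if $\mathrm{id}_P=\sum_g gfg^{-1}$ for some $f\in\mathrm{End}_R(P)$. This equation is linear in $f$. It is solvable over $\kappa$, hence over the residue field. Lift a solution to $f\in\mathrm{End}_R(P)$. Then $h=\sum_g gfg^{-1}$ is a $G$-automorphism, and $h^{-1}f$ solves the equation over $R$. ∎

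**Lemma 3.** Let $I$ be a smooth affine curve over $k$, with smooth compactification $\overline I$ and reduced boundary $\Sigma$.

(a) The module $A=H^1_c(I,\mathbf Z_p)$ is finite free, and $A/p=H^1_c(I,\mathbf F_p)$. Its rank is the dimension of the part of $H^1(\overline I,\mathcal O(-\Sigma))$ on which Frobenius is bijective.

(b) Suppose a finite group $G$ acts on $I$ with stabilizers of order prime to $p$. Then $A$ is projective over $\mathbf Z_p[G]$, and $A^G=H^1_c(I/G,\mathbf Z_p)$.

*Proof.* A proper curve over $k$ has $p$-cohomological dimension at most 1 (SGA 4, X). So $H^i_c$ of a $p$-power torsion sheaf on a curve vanishes for $i\ge2$. On an affine curve, $H^0_c$ of a constant sheaf also vanishes. Hence $A$ is finite free, and $R\Gamma_c(I,Q)=(A\otimes Q)[-1]$ for every finite abelian $p$-group $Q$.

The extension by zero of $\mathbf F_p$ is the kernel of the surjective endomorphism $\mathrm{Frob}-1$ of the étale sheaf $\mathcal O(-\Sigma)$. This gives the rank formula.

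For (b), let $f:I\to I/G$ be the quotient map, and let $Q$ be a finite abelian $p$-group with $G$-action. The stalks of $f_*Q$ are induced from subgroups of order prime to $p$, so they have no higher $G$-cohomology. Therefore
$$H^i(G,A\otimes Q)=H_c^{i+1}(I/G,(f_*Q)^G).$$
Taking $i=0$ and $Q=\mathbf Z/p^m$ gives the formula for invariants. Taking $i=1$ gives $\mathrm{Ext}^1_{\mathbf F_p[G]}(Q^\vee,A/p)=0$ for every finite $\mathbf F_p[G]$-module $Q$. So $A/p$ is injective, hence projective. Now apply Lemma 2. ∎

### 3.2 Igusa cohomology is ordinary

Fix a standard level and drop it from the notation. Let $d^\pm$ be the rank of $H^1_c(I^\pm,\mathbf Z_p)$. Extension by zero and proper base change give a map
$$j^+:H^1_c(I^+,\mathbf Z_p)\to H^1(\overline{\mathcal X},\mathbf Z_p)=H^1(\mathcal X,\mathbf Z_p)\to H^1(X_{\overline L},\mathbf Z_p).$$
Define $j^-$ in the same way.

**Proposition 4.** The maps $j^\pm$ are split injections of $\mathbf Z_p$-modules. The image of $j^+$ lies in $eH^1$, and that of $j^-$ lies in $e^tH^1$.

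*Proof.* By symmetry it suffices to treat $j^+$. We first prove injectivity modulo $p$.

The last arrow is injective because $\mathcal X$ is normal. The kernel of the first arrow is the cokernel of
$$H^0(\overline{\mathcal X},\mathbf F_p)\to H^0(\overline{\mathcal X}\smallsetminus I^+,\mathbf F_p).$$
The complement of $I^+$ in each connected component of $\overline{\mathcal X}$ is connected. Indeed, by (F2) it is the image of a non-empty union of irreducible curves at principal level, all passing through the same supersingular points. So the cokernel vanishes.

Next we show that $Uj^+=j^+\Phi^*$. On a normal model, a constant sheaf is the direct image of its restriction to the generic fibre. So the trace $\alpha_*\mathbf Z/p^m\to\mathbf Z/p^m$ extends over $\mathcal X$.

By Lemma 1(b), $\alpha$ is étale along $J$ and identifies $J$ with $I^+$. On the special fibre, the trace therefore identifies the extension by zero from $J$ with the extension by zero from $I^+$. The class $\beta^*j^+(c)$ comes from $\beta^*c\in H^1_c(J)$, so the formula follows.

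Since $\Phi$ is a universal homeomorphism, $\Phi^*$ is bijective. So $e$ is the identity on the image of $j^+$. ∎

### 3.3 An upper bound for the ordinary rank

Descend the models and maps to $O_E$, where $E$ is a finite extension of the completed maximal unramified extension of $L$. Put
$$\mathcal V=H^0(X_E,\Omega^1),\qquad \mathcal V^\circ=H^0(\mathcal X^\circ,\Omega^1_{\mathcal X^\circ/O_E}).$$
Then $\mathcal V^\circ$ is a lattice in $\mathcal V$, and $\mathcal V^\circ\otimes k$ embeds in $H^0(\overline{\mathcal X}^\circ,\Omega^1)$.

The maps $\alpha,\beta:\mathcal Y^\circ\to\mathcal X^\circ$ are finite flat maps of smooth relative curves. Pullback and trace of differentials along them commute with reduction. So $U$ and $U^t$ preserve $\mathcal V^\circ$, and their reductions can be computed on the special fibre.

Let $\overline I$ be the smooth compactification of $I^+$, with boundary $\Sigma$. Let $\Omega^+$ be the part of $H^0(\overline I,\Omega^1(\Sigma))$ on which $\Phi_*$ is bijective.

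**Proposition 5.** Restriction embeds $e^t\mathcal V^\circ\otimes k$ in $\Omega^+$, and $\dim\Omega^+=d^+$. Consequently $\dim e^t\mathcal V\le d^+$ and $\dim e\mathcal V\le d^-$.

*Proof.* Let $\eta\in\mathcal V^\circ\otimes k$ vanish in depth $\ge m$, where $1\le m\le r$. Inseparable pullback kills differentials. So by Lemma 1(c), $U^t\eta=\beta_*\alpha^*\eta$ vanishes in depth $\ge m-1$.

Thus $(U^t)^r$ kills every $\eta$ that vanishes on $I^+$. Since $U^t$ is bijective on $e^t\mathcal V^\circ\otimes k$, restriction to $I^+$ is injective on this space.

Let $\mathcal W$ be its image. By Lemma 1(a) and (b), restriction carries $U^t$ to $\Phi_*$. So $\Phi_*\mathcal W=\mathcal W$. Let $m\ge0$ be least with $\mathcal W\subset H^0(\overline I,\Omega^1(m\Sigma))$. Since $\Phi^*\Sigma=q\Sigma$, the trace takes poles of order $m$ to poles of order at most $\lceil m/q\rceil$. So $m\le\lceil m/q\rceil$, which forces $m\le1$. Hence $\mathcal W\subset\Omega^+$.

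By Serre duality, $\Omega^+$ is dual to the part of $H^1(\overline I,\mathcal O(-\Sigma))$ on which $\Phi^*$ is bijective. Now $\Phi$ is the absolute $q$-Frobenius composed with an automorphism of the scheme $\overline I$ preserving $\Sigma$. So Lemma 3(a) gives $\dim\Omega^+=d^+$. The bound for $e\mathcal V$ follows by symmetry. ∎

### 3.4 Conclusion

The operators $U$ and $U^t$ are adjoint. So cup product is a perfect pairing $eH^1\times e^tH^1\to\mathbf Z_p(-1)$. By Proposition 4, pairing with $j^-$ gives a surjection
$$eH^1\to H^1_c(I^-,\mathbf Z_p)^\vee(-1).$$
It kills the image of $j^+$, because both images come from $\overline{\mathcal X}$ and $H^2(\overline{\mathcal X},\mathbf Z/p^m)=0$.

An endomorphism of a Jacobian has the same characteristic polynomial on étale and de Rham cohomology. By Serre duality and Proposition 5,
$$\operatorname{rank}eH^1=\dim e\mathcal V+\dim e^t\mathcal V\le d^-+d^+ .$$
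So the kernel of the surjection has rank at most $d^+$. It contains the image of $j^+$, which is saturated of rank $d^+$. The two are therefore equal, and the sequence is exact.

By (F2), the inertia group of $L_r$ acts trivially on $A_K$ and on $B_K(1)$. The cyclotomic character has infinite image on inertia. This gives the last assertion of Theorem A. ∎

That assertion shows that every Galois-equivariant map between the modules $H_K$ respects the submodules $A_K$. In particular, trace maps and Hecke operators do.

## 4. Projectivity and control

Pull all cohomology classes back to the direct limit over levels. With $n_b\in\mathsf N$ and $\bar n_c\in\overline{\mathsf N}$ the evident matrices,
$$U^t=\sum_{b\in O/\mathfrak p}(tn_b)^*,\qquad U=\sum_{c\in\mathfrak p^r/\mathfrak p^{r+1}}(t^{-1}\bar n_c)^*. \tag{1}$$
So $U^t$ commutes with pullback between any two standard levels, and dually $U$ commutes with trace. If $r$ is unchanged, $U$ also commutes with pullback. Both operators commute with $\mathsf T(O)$ and with the adelic group away from $\mathfrak p$.

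**Lemma 6 (Hida's contraction).** The trace $H_{K''}\to H_K$ is an isomorphism, and likewise for $A$ and $B$.

*Proof.* Let $\pi:X_{K''}\to X_K$ be the projection, and put $s=\beta_*t^*:H^1(X_{K''})\to H^1(X_K)$. By (1), both $\pi^*s$ and $s\pi^*$ equal $U^t$. So $\pi^*$ is an isomorphism on $e^t$-parts. Its transpose $\pi_*$ is an isomorphism on $e$-parts. It identifies the submodules $A$ by their description in terms of inertia. ∎

**Proposition 7.** Let $K_1\triangleleft K$ be standard levels with the same $r$, and suppose $K^{\mathfrak p}$ satisfies (F4). Let $G$ be the image of $K$ in $\mathrm{Aut}(X_{K_1})$. For $P=A,H,B$, the module $P_{K_1}$ is projective over $\mathbf Z_p[G]$, and trace induces an isomorphism $(P_{K_1})_G\cong P_K$.

*Proof.* The stabilizer in $G$ of a point of $I^+_{K_1}$ is conjugate to the image of $\mathrm{Stab}_K(x)$ for some $x\in Z$. Projection away from $\mathfrak p$ maps $\mathrm{Stab}_K(x)$ to the prime-to-$p$ group in (F4).

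Multiply an element of the kernel by a suitable element of $\mathcal E$. The result lies in $\mathsf P(O)$ and fixes $x$, so it lies in $\mathsf N(O)$ by (F3). Thus the kernel acts trivially on $X_{K_1}$. So the stabilizers on $I^+_{K_1}$ have order prime to $p$. By symmetry the same holds on $I^-_{K_1}$.

The maps $I^\pm_{K_1}/G\to I^\pm_K$ are finite and bijective, hence universal homeomorphisms. By Lemma 3(b), $H^1_c(I^\pm_{K_1},\mathbf Z_p)$ is projective, and pullback identifies its invariants with $H^1_c(I_K^\pm,\mathbf Z_p)$. The maps $j^\pm$ commute with pullback.

Dualizing the statement for $I^-$ proves the claim for $B$. For $A$, trace followed by pullback is the norm $\sum_{g\in G}g$. For a projective module, the norm maps coinvariants isomorphically onto invariants. This proves the claim for $A$. The claim for $H$ now follows from Theorem A. ∎

In a tower, the kernel of $\Delta_{n+1}\to\Delta_n$ is the image of $\mathcal G_n$. Apply Proposition 7 and Lemma 6 to the inclusions
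$$K_{n+1}\subset K(r_{n+1},S_n)K_n^{\mathfrak p}\subset K_n,\qquad K_n\subset K(r_n,S_0)K_0^{\mathfrak p}.$$
For $P=A,H,B$ and $R=\mathbf Z_p$, we obtain
$$P_{K_n}\text{ is finite projective over }R[\Delta_n],\qquad R[\Delta_n]\otimes_{R[\Delta_{n+1}]}P_{K_{n+1}}\cong P_{K_n}. \tag{2}$$

**Lemma 8.** Let $R$ be a local ring of residue characteristic $p$, and let $(P_n)$ be a system satisfying (2). Then $P_\infty=\varprojlim P_n$ is finite projective over $\Lambda_R$, and $R[\Delta_n]\otimes_{\Lambda_R} P_\infty=P_n$. For any ring map $R\to R'$, we have $(P_\infty)_{R'}=\varprojlim(R'\otimes_RP_n)$.

*Proof.* For $n\ge1$, the kernel of $R[\Delta_{n+1}]\to R[\Delta_n]$ is nilpotent modulo the maximal ideal of $R$. So it lies in the Jacobson radical. By Nakayama's lemma there are compatible surjections $f_n:R[\Delta_n]^m\to P_n$.

Given a section $s_n$ of $f_n$, projectivity provides a lift $s':P_{n+1}\to R[\Delta_{n+1}]^m$. The map $f_{n+1}s'$ is the identity modulo the radical, so it is invertible. Then $s_{n+1}=s'(f_{n+1}s')^{-1}$ is a section lifting $s_n$.

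The idempotents $s_nf_n$ define an idempotent matrix over $\Lambda_R$ with image $P_\infty$. All the assertions follow. ∎

## 5. Proof of Theorem B

### 5.1 The $A_{\inf}$-module

We quote two results.

- **Fargues's theorem** [BMS, Theorem 4.28]. Finite free Breuil–Kisin–Fargues modules $M$ are equivalent to pairs $(T,\Xi)$, with $T$ finite free over $\mathbf Z_p$ and $\Xi\subset T\otimes B_{\rm dR}$ a $B_{\rm dR}^+$-lattice. Here $T=(M\otimes W(C^\flat))^{\varphi=1}$ and $\Xi=M\otimes B^+_{\rm dR}$. For a de Rham lattice $T$, let $M(T)$ correspond to $\Xi(T)=D_{\rm dR}(T)\otimes B_{\rm dR}^+$.
- **Česnavičius–Koshikawa** [ČK, §1.2 and Theorem 8.7]. Consider a proper semistable model with torsion-free log de Rham cohomology, for example a semistable curve. Its $H^1_{A_{\inf}}$ is $M(H^1_{\text{ét}})$. Specialization along $\theta$ gives the log de Rham lattice in $D_{\rm dR}\otimes C$. Specialization to $W(k)$ gives log crystalline cohomology.

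Correspondences act through homomorphisms of Jacobians, so the de Rham comparison respects them. Thus $M=M(H_K)$ is the ordinary part of $A_{\inf}$-cohomology, and $M\otimes_\theta O_C=e\mathcal L_K\otimes O_C$.

Drop $K$ from the notation. Put $\xi=\mu/\varphi^{-1}(\mu)$, a generator of $\ker\theta$.

**Proposition 9.** We have
$$M=A\otimes A_{\inf}+\mu H\otimes A_{\inf}. \tag{3}$$
There is a canonical $G_L$-equivariant isomorphism
$$M/\mu M\cong(A\oplus B(1))\otimes A_{\inf}/\mu, \tag{4}$$
under which Frobenius is $\varphi\oplus p\varphi$. After specializing along $\theta$, the summand $B(1)$ gives $\mathrm{Fil}^1$.

*Proof.* The Hodge filtration has jumps 0 and 1. So
$$\xi H\otimes B^+_{\rm dR}\subset\Xi(H)\subset H\otimes B^+_{\rm dR},$$
and the image of the left-hand term in $\Xi(H)/\xi\Xi(H)$ is $\mathrm{Fil}^1\otimes C$.

Both $A$ and $B(1)$ are potentially unramified. Hence $\Xi(A)=A\otimes B_{\rm dR}^+$ and $\Xi(B)=\xi B\otimes B^+_{\rm dR}$. The lattice $\Xi(H)$ contains the first and maps into the second. Therefore
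$$\Xi(H)=A\otimes B^+_{\rm dR}+\xi H\otimes B^+_{\rm dR}.$$

Choose a basis $(a_i)$ of $A$ and lifts $(\tilde b_j)$ of a basis of $B$. The right side of (3) is free on $(a_i,\mu\tilde b_j)$, and Frobenius has matrix $\mathrm{diag}(1,\varphi(\xi))$ in this basis. So it is a Breuil–Kisin–Fargues module. The element $\mu$ is a unit in $W(C^\flat)$ and a uniformizer of $B^+_{\rm dR}$. So the associated pair is $(H,\Xi(H))$, which proves (3).

Define the inverse of (4) by $a\mapsto a$ and $b\otimes\varepsilon\mapsto\mu\tilde b$. This does not depend on the lift $\tilde b$, since $\mu A\subset\mu M$. It takes a basis to a basis. Let $\chi$ be the cyclotomic character. The congruences
$$g(\mu)\equiv\chi(g)\mu,\qquad\varphi(\mu)\equiv p\mu\pmod{\mu^2}$$
give the Galois and Frobenius compatibilities. The congruence $[\varepsilon^a]-1\equiv a\mu$ gives independence of $\varepsilon$. The claim about $\mathrm{Fil}^1$ follows from the first paragraph. ∎

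Both $\theta$ and the map $A_{\inf}\to W(k)$ kill $\mu$. Also, $A\oplus B(1)$ is unramified over $L_r$. So Hilbert 90 and (4) give
$$M\otimes W(k)=(A\oplus B(1))\otimes W(k)=\mathbf D\otimes_WW(k),\qquad e\mathcal L\otimes O_C=\mathbf D\otimes_WO_C. \tag{5}$$
In particular, $\mathbf D$ descends the ordinary part of log crystalline cohomology.

The group $G_{L_r}$ is generated by its inertia subgroup and $G_\infty$, so it acts trivially on $\mathbf D$. Take $G_{L_m}$-invariants in the last identity of (5), and then the union over $m\ge r$. This gives
$$H_{\rm dR}=\mathbf D\otimes_WR_\infty,\qquad\mathrm{Fil}^1H_{\rm dR}=\mathbf D^{\rm m}\otimes_WR_\infty. \tag{6}$$

### 5.2 Descent to $\mathfrak S$

Let $\overline{\mathbf E}$ be the algebraic closure of $\mathbf E$ in $C^\flat$. By the theory of the field of norms [Wi], it is dense in $C^\flat$ and $\mathrm{Gal}(\overline{\mathbf E}/\mathbf E)=G_\infty$. The fixed field of $G_\infty$ in $C^\flat$ is the completion $\widehat{\mathbf E}$.

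**Lemma 10.** Let $T$ be a finite free $\mathbf Z_p$-module with continuous $G_\infty$-action. Let $M$ be the $A_{\inf}$-span of a basis of $T\otimes W(C^\flat)$. Suppose that $M$ is $G_\infty$-stable and that the inertia subgroup of $G_\infty$ acts trivially on $M\otimes W(k)$. Then
$$\mathfrak M=M\cap(T\otimes W(\overline{\mathbf E}))^{G_\infty}$$
is finite free over $\mathfrak S$, and $\mathfrak M\otimes_{\mathfrak S}A_{\inf}=M$.

*Proof.* Let $d$ be the rank of $T$ and let $\mathfrak m$ be the maximal ideal of $O_{C^\flat}$.

*Step 1: every continuous cocycle of $G_\infty$ in $1+M_d(\mathfrak m)$, or in $\mathfrak m$, is a coboundary in that group.*

For a finite Galois extension $\mathbf E'/\mathbf E$, the ideal $\mathrm{tr}(O_{\mathbf E'})$ is non-zero and stable under $p$-th roots. So it contains the maximal ideal $\mathfrak m_{\mathbf E}$. Hence $\mathfrak m_{\mathbf E}$ kills $H^1(G_\infty,O_{C^\flat}/a)$ for every non-zero $a\in\mathfrak m_{\mathbf E}$.

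Let $c$ be a cocycle in $1+M_d(\mathfrak m)$. By compactness, $c_g=1+ax_g$ for some such $a$, with $x_g$ integral. Modulo $a$, the map $x$ is an additive cocycle. Put $b=a^{1/p^2}$. Then $bx_g\equiv(g-1)y\pmod a$ for some integral matrix $y$.

Changing basis by $1-(a/b)y$ makes $c\equiv1$ modulo $(a/b)^2$. Since $|(a/b)^2|\le|a|^{3/2}$, iterating this converges and trivializes $c$. The same iteration proves the additive case.

*Step 2: $M$ has an invariant basis.*

By Hilbert 90 and dévissage, $M\otimes W(k)$ has an invariant basis. Lift it to $M$. The resulting cocycle $c$ is continuous for the weak topology, and it is congruent to 1 modulo $W(\mathfrak m)=\ker(A_{\inf}\to W(k))$. All our changes of basis will preserve this congruence.

By Step 1, we may arrange that $c\equiv1\pmod p$. Suppose $c\equiv1\pmod{p^i}$. Then $(c-1)/p^i$ modulo $p$ is an additive cocycle. It takes values in $M_d(\mathfrak m)$, because $W(k)$ is $p$-torsion-free. By Step 1, a change of basis $1+p^i[y]$ with $y\in M_d(\mathfrak m)$ makes $c\equiv1\pmod{p^{i+1}}$. These changes converge $p$-adically.

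*Step 3: passage from $\widehat{\mathbf E}$ to $\mathbf E$.*

By Hilbert 90 and dévissage, $T\otimes W(\overline{\mathbf E})$ also has an invariant basis. The two invariant bases differ by an element of $GL_d(W(\widehat{\mathbf E}))$. We have
$$GL_d(W(\widehat{\mathbf E}))=GL_d(W(\mathbf E))\cdot GL_d(W(O_{\widehat{\mathbf E}})).$$
Modulo $p$, this follows from the density of $\mathbf E$ in $\widehat{\mathbf E}$. It lifts from $p^i$ to $p^{i+1}$ because $\widehat{\mathbf E}=\mathbf E+O_{\widehat{\mathbf E}}$. It passes to the limit because the rings are $p$-adically complete.

So the two bases can be chosen equal. Then $\mathfrak M$ is free on this basis over $A_{\inf}\cap W(\mathbf E)=\mathfrak S$. ∎

By (5), Lemma 10 applies to each term of
$$0\to A\otimes A_{\inf}\to M\to\mu B\otimes A_{\inf}\to0 .$$
It defines $\mathfrak M^{\text{ét}}$, $\mathfrak M$ and $\mathfrak M^{\rm m}$. The defining formula is functorial and is stable under $\varphi$ and $G_L$. The descended sequence is exact, because it is a complex of finite free modules over a local ring whose reduction is exact.

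Lemma 10 also applies to $T=\mathbf Z_p$ and $M=\xi A_{\inf}$, since $g(\xi)/\xi$ maps to 1 in $W(k)$. So $\ker\theta$ has a generator $\omega\in\mathfrak S$. Put $V=\omega\varphi^{-1}$. The basis $(a_i,\mu\tilde b_j)$ shows that $V$ preserves $M$, and hence $\mathfrak M$. It also shows that $\varphi$ is bijective on $\mathfrak M^{\text{ét}}$ and that $V$ is bijective on $\mathfrak M^{\rm m}$.

Taking $G_\infty$-invariants in (5) gives
$$\mathfrak M\otimes_{\mathfrak S}W=\mathbf D,\qquad\mathfrak M\otimes_{\mathfrak S,\theta}\widehat R_\infty=H_{\rm dR}\otimes_{R_\infty}\widehat R_\infty. \tag{7}$$

### 5.3 Passage to the limit

Each module $P_{K_n}$ in Theorem B(1) is finite free over its local coefficient ring. For the Dieudonné, de Rham and $\mathfrak S$-modules, formulas (4)–(7) identify $P_{K_n}\otimes k$ functorially with $A\otimes k$, $B(1)\otimes k$, or their sum.

By Lemma 2 and the étale case of (2), $P_{K_n}$ is projective over $R[\Delta_n]$. The control map in (2) is then a map of finite free $R$-modules. It becomes an isomorphism over $k$, so it is an isomorphism. Thus (2) holds for every $P$.

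Lemma 8 now proves part (1). The limit sequences are exact because the transition maps are surjective. If $\Delta$ is pro-$p$, then $\Lambda_R$ is local, so finite projective modules are free.

Parts (2), (3) and (4) follow from (5), (6) and (7), using the base change assertion of Lemma 8.

For part (5), choose a $\Lambda_{\mathbf Z_p}$-linear splitting of $H_\infty\to B_\infty$. It induces compatible splittings at all levels, so (3) passes to the limit. Finally, $\mu$ is a unit in $W(C^\flat)$, we have $(\Lambda_{W(C^\flat)})^{\varphi=1}=\Lambda_{\mathbf Z_p}$, and $H_\infty$ is projective. This gives the last two formulas. ∎

## 6. Modular curves

### 6.1 Agreement with Cais's objects

Let $X=X_1(Np^r)$, with $N$ and $p$ as in [C2]. The base change of Cais's Katz–Mazur model to $O_E$ is normal [C0, §5.2], so it is our $\mathcal X$.

His de Rham lattice is $\mathcal L'=\mathbf H^1(\mathcal X,\mathcal O\to\omega_{\mathcal X})$, where $\omega_{\mathcal X}$ is the dualizing sheaf. It is Hecke-stable. Its graded pieces are $\mathcal V^\circ$ and $H^1(\mathcal X,\mathcal O)=(\mathcal V^\circ)^\vee$ [C0, §2.1].

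**Proposition 11.** We have $e\mathcal L'=e\mathcal L$.

*Proof.* After enlarging $E$, choose a semistable modification $\rho:\mathcal X'\to\mathcal X$ that is an isomorphism over $\mathcal X^\circ$ [T]. Put $\mathcal V^{\rm ss}=H^0(\mathcal X',\omega_{\mathcal X'})\subset\mathcal V^\circ$. The graded pieces of $\mathcal L$ are $\mathcal V^{\rm ss}$ and its dual.

The fibres of $\rho$ are connected. So the complement of $I^+$ in each connected component of $\overline{\mathcal X}'$ is connected. The ideal of this reduced complement is the direct image of $\mathcal O_{\overline I}(-\Sigma)$. Hence $H^1(\overline I,\mathcal O(-\Sigma))$ injects into $H^1(\overline{\mathcal X}',\mathcal O)$.

Dually, $\mathcal V^{\rm ss}$ surjects onto $H^0(\overline I,\Omega^1(\Sigma))$. So $e^t\mathcal V^{\rm ss}$ surjects onto $\Omega^+$. Proposition 5 and Nakayama's lemma give $e^t\mathcal V^{\rm ss}=e^t\mathcal V^\circ$. By symmetry the same holds for $e$. Thus $e\mathcal L$ and $e\mathcal L'$ have the same graded pieces.

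Let $(f_{ij})$ be a Čech cocycle of $\mathcal O_{\mathcal X}$. The class of $(df_{ij})$ in $H^1(\mathcal X',\omega_{\mathcal X'})$ vanishes on the generic fibre, by Hodge–de Rham degeneration. This group is torsion-free, so the class is zero. Write $df_{ij}=\eta_j-\eta_i$ with $\eta_i$ sections of $\rho_*\omega_{\mathcal X'}\subset\omega_{\mathcal X}$. This lifts $(f_{ij})$ to $\mathcal L\cap\mathcal L'$.

Therefore $e\mathcal L'=e\mathcal V^\circ+e(\mathcal L\cap\mathcal L')\subset e\mathcal L$. Equality follows by comparing graded pieces. ∎

So $H_{{\rm dR},\infty}$ is exactly Cais's $e^*H^1_{\rm dR}$, and Theorem B(3) splits and descends all of it.

Now restrict to non-trivial tame characters. By [C0, §§4.1–4.2], Cais's comparison map embeds $\mathfrak M_r\otimes_\varphi A_{\inf}$ in $H\otimes A_{\inf}$, with cokernel killed by $\mu$. The images of its étale and multiplicative pieces are $A\otimes A_{\inf}$ and $\mu B\otimes A_{\inf}$. So its image is the module (3). His comparison is defined over $W(\overline{\mathbf E})$. Hence, on these characters, our $\mathfrak M$ is the Frobenius pullback of his module, with scalars extended to $\mathfrak S$.

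### 6.2 Proof of Theorem C

The ring $\mathfrak S_\infty$ embeds in $A_{\inf}$ by $u_m\mapsto\varphi^{-m}(\mu)$. Suppose that $\mathfrak N$ exists, and specialize it along the augmentation of $\Delta$. By control, we obtain a finite free $\mathfrak S_\infty$-module $\mathfrak N_1$ with
$$\mathfrak N_1\otimes W(C^\flat)\cong T\otimes W(C^\flat),\qquad T=eH^1(X_1(Np)_{\overline{\mathbf Q}_p},\mathbf Z_p).$$

Choose a basis of $\mathfrak N_1$. The matrices of $\varphi$ and of a topological generator of $\Gamma$ have entries in some $\mathbf Z_p[[u_m]]$. This subring of $W(C^\flat)$ is compact, hence closed. The displayed isomorphism shows that the action of $\Gamma$ is continuous. So the matrices of all elements of $\Gamma$ have entries in this subring.

After pulling back by $\varphi^m$, we may assume that $m=0$. Then the étale $(\varphi,\Gamma)$-module of $T$ has a stable lattice over $\mathbf Z_p[[\mu]]$. That is, $T$ has finite height.

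Wach's theorem [Wac, §A.5] says that a de Rham representation of $G_{\mathbf Q_p}$ of finite height is potentially crystalline. So $T[1/p]$ is potentially crystalline.

On the other hand, the number of supersingular points of $X_1(N)$ is
$$(p-1)\,[SL_2(\mathbf Z):\Gamma_1(N)]/24\ \ge\ 2 .$$
By Deligne–Rapoport [DR], the $p$-new part of the Jacobian of level $\Gamma_1(N)\cap\Gamma_0(p)$ is therefore non-zero and has purely toric reduction. On this part $U_p^2$ is a diamond operator, so its cohomology occurs in $T[1/p]$. That cohomology is semistable with non-zero monodromy, so it is not potentially crystalline. This is a contradiction. ∎
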